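\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\calclayout
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Boh}{\mathcal O}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\msf}{\mathsf}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\sP}{\mathsf P}
\newcommand{\Veff}{V_{\rm eff}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumptions}
\numberwithin{equation}{section}

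\begin{document}

\title[Optimal universality for multiplicative statistics]{Optimal error and range of universality for multiplicative statistics of Hermitian random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Fermi-type multiplicative statistics at a soft edge of unitarily invariant matrix models. Ghosal and Silva proved that they converge to the Airy statistic of the narrow wedge KPZ solution, with error $\Boh(n^{-\nu})$ for every $\nu<2/3$, away from the lower tail and for bounded times. We prove the optimal error $\Boh(n^{-2/3})$ and compute the correction term. Our bound extends through the lower tail up to the large deviation scale, and is uniform in time up to the Tracy--Widom limit. The potential only needs to be smooth and, after a recentering, it may have several cuts.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

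\section{Introduction}

The largest eigenvalues of a Hermitian random matrix are described by the Airy point process, whose top particle has the Tracy--Widom law $F_{\rm GUE}$ \cite{TW}. The same process solves the KPZ equation with narrow wedge data at finite time. A Laplace transform of that solution is the average of a product of Fermi factors over the Airy points \cite{BoGo}, and this average is governed by the integro-differential Painlev\'e II equation \cite{ACQ}. The lower tail of the KPZ equation has been studied through this identity \cite{CG,CC}.

Ghosal and Silva \cite{GS} showed that this Airy statistic is the universal limit of the corresponding statistic of an $n\times n$ matrix model with a one-cut regular polynomial potential. Their error is $\Boh(n^{-\nu})$ for any $\nu<2/3$, and they leave open whether the true order is $n^{-2/3}$ or carries logarithms. Their result also keeps time in a compact set and excludes the lower tail. Claeys and Silva \cite{CS} later obtained qualitative limit theorems for such deformations under weak assumptions. Bulk and hard edge analogues are in \cite{CACSS,MSZ}.

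More is known for the largest eigenvalue, which corresponds to infinite time. For the GUE, the term of order $n^{-2/3}$ was found by Choup \cite{Choup} and put in closed form by Bornemann \cite{Born}. Liu, Mao and Zhang \cite{LMZ} recently expanded the edge kernel and the law of the largest eigenvalue to all orders, for one-cut regular polynomial potentials. These expansions are uniform on half-lines bounded from below, so they do not reach the lower tail. For the same potentials, Liu \cite{Liu} compares the lower tail of the largest eigenvalue with $F_{\rm GUE}$ by a Riemann--Hilbert analysis, as a step in his study of large gaps.

We answer the question of \cite{GS} with a single estimate that covers all these regimes. At fixed time, it shows that the logarithm of the statistic is universal up to the large deviation scale $n^{2/3}$, while for generic data the statistic itself is universal exactly up to the scale $n^{4/21}$. We do not use analyticity, and we also remove the one-cut assumption.

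\section{Statement of main results}

Let $\lambda_1,\dots,\lambda_n$ have density proportional to $\prod_{j<k}(\lambda_k-\lambda_j)^2\prod_j\ee^{-nV(\lambda_j)}$ on $\R^n$, and let $(\fa_j)$ be the Airy point process. We compare
$$
\msf L_n^Q(\msf s)=\E\prod_{j=1}^n\frac1{1+\ee^{-\msf s-n^{2/3}Q(\lambda_j)}}
\qquad\text{with}\qquad
\cL(r,t)=\E\prod_{j=1}^\infty\frac1{1+\ee^{t(r+\fa_j)}}.
$$
In the notation of \cite{GS}, $\cL(r,t)=\msf L^{\rm Ai}(r,t^3)$, and $t^3$ is the KPZ time. Let $\mu_V$ be the equilibrium measure. The effective potential
$$
\Veff(x)=V(x)-2\int\log|x-y|\dd\mu_V(y)-\text{const}
$$
is nonnegative and vanishes on $\supp\mu_V$.

\begin{assumption}\label{ass}\hfill
\begin{enumerate}
\item[(i)] $V\in C^\infty(\R)$ and $V(x)/\log|x|\to\infty$ as $|x|\to\infty$. For some $a,\varepsilon>0$ we have $\supp\mu_V\cap(-a-\varepsilon,\infty)=[-a,0]$. On $[-a,0]$ the density of $\mu_V$ is $\frac1{2\pi}h_V(x)\sqrt{|x|(x+a)}$, with $h_V$ smooth and positive, and $\Veff>0$ on $(0,\infty)$.
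\item[(ii)] $Q=\msf tQ_0$ with $\msf t>0$. The fixed function $Q_0$ is continuous on $\R$, positive on $(-\infty,0)$ and $C^2$ near the origin, with $Q_0(0)=0$ and $Q_0'(0)=-1$.
\end{enumerate}
We call $V$ \emph{one-cut regular} if, in addition, $\Veff>0$ on $(-\infty,-a)$.
\end{assumption}

Our constants are uniform over families of functions $Q_0$ that satisfy (ii) uniformly. Set
\begin{equation}\label{eq:param}
\msf c_V=2^{-2/3}h_V(0)^{2/3}a^{1/3},\qquad r=-\frac{\msf s\,\msf c_V}{\msf t},\qquad t=\frac{\msf t}{\msf c_V},\qquad \ell=1+r_++\frac1t,
\end{equation}
where $x_\pm=\max\{\pm x,0\}$. The number $\ell$ is the depth, in Airy units, at which the statistic probes the spectrum.

\begin{theorem}\label{thm:main}
Let $V$ and $Q$ satisfy Assumptions~\ref{ass}, with $V$ one-cut regular. There are $\delta,C,n_0>0$, depending only on $V$ and $Q_0$, such that
\begin{equation}\label{eq:main}
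\bigl|\log\msf L_n^Q(\msf s)-\log\cL(r,t)\bigr|\le C\,n^{-2/3}\min\{\ell^4,\;t\,\ell^{7/2}\}
\end{equation}
for all $n\ge n_0$, $r\le\delta n^{2/3}$ and $t\ge n^{-2/3}(\log n)^2$.
\end{theorem}

In the regime of \cite[Theorem~2.2]{GS}, where $\msf s\ge-\msf s_0$ and $\msf t$ is in a compact subset of $(0,\infty)$, the right-hand side is $\Boh(n^{-2/3})$. There is no upper bound on $t$. Taking $Q_0(x)=-x$ and $t\to\infty$ gives
$$
\PP\bigl(\msf c_Vn^{2/3}\lambda_{\max}\le-r\bigr)=F_{\rm GUE}(-r)\,\ee^{\Boh(n^{-2/3}(1+r_+)^4)},\qquad r\le\delta n^{2/3}.
$$

The next two results show that, for $t$ in a compact set, neither the power of $n$ nor the power of $\ell$ in \eqref{eq:main} can be improved. They involve the constants
$$
\msf d_V=\frac1{5a}+\frac{2h_V'(0)}{5h_V(0)},\qquad
\msf A=\frac1{\msf c_V}\Bigl(\frac{Q''(0)}{2Q'(0)}-\msf d_V\Bigr),\qquad
\msf B=\frac{1+a\,\msf d_V}{4a\,\msf c_V},
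$$
and the universal function
$$
\cM(r,t)=\frac1{\cL(r,t)}\,\E\biggl[\sum_j\frac{t\,\fa_j^2}{1+\ee^{-t(r+\fa_j)}}\prod_k\frac1{1+\ee^{t(r+\fa_k)}}\biggr].
$$

\begin{theorem}\label{thm:corr}
In the setting of Theorem~\ref{thm:main}, let $Q_0$ be $C^3$ near the origin, and fix $r_0\in\R$ and $t_0\in(0,1)$. Uniformly for $r\le r_0$ and $t_0\le t\le1/t_0$,
$$
\log\msf L_n^Q(\msf s)=\log\cL(r,t)-\frac1{n^{2/3}}\Bigl(\msf A\,\cM(r,t)+\msf B\,\frac{\partial_r^2\cL(r,t)}{\cL(r,t)}\Bigr)+\Boh(n^{-4/3}).
$$
Unless $\msf A=\msf B=0$, for each $t$ the coefficient of $n^{-2/3}$ vanishes only at isolated values of $r$.
\end{theorem}

For linear $Q$, the constants $\msf A$ and $\msf B$ agree with those found for the largest eigenvalue in \cite[Corollary~2.3]{LMZ}. For the GUE they are $-1/20$ and $3/40$, as in \cite{Born}.

\begin{theorem}\label{thm:tail}
In the setting of Theorem~\ref{thm:main}, let $t_0\le t\le1/t_0$, and let $r\to\infty$ with $r=o(n^{2/3})$. Then
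$$
\log\msf L_n^Q(\msf s)-\log\cL(r,t)=-\Bigl(\frac{2t\msf A}{7\pi}+o(1)\Bigr)\frac{r^{7/2}}{n^{2/3}}.
$$
If $\msf A\neq0$, it follows that $\msf L_n^Q(\msf s)/\cL(r,t)\to1$ if and only if $r=o(n^{4/21})$.
\end{theorem}

For fixed $t$ one has $-\log\cL\sim\frac{4t}{15\pi}r^{5/2}$ \cite{CG,CC}. Hence $\log\msf L_n^Q/\log\cL\to1$ for all $r=o(n^{2/3})$. For $\msf A\ne0$ this ratio differs from $1$ by a quantity of exact order $rn^{-2/3}$, so $n^{2/3}$ is the scale at which universality ends.

Our last result makes no assumption on $\mu_V$ to the left of its right-most cut. The rest of the support may even be singular.

\begin{theorem}\label{thm:multi}
Let $V$ and $Q$ satisfy Assumptions~\ref{ass}. There are sequences $x_n\to0$ and $\msf c_n\to\msf c_V$, depending only on $V$, such that the conclusion of Theorem~\ref{thm:main} holds with $Q(\,\cdot-x_n)$ in place of $Q$, and with $\msf c_n$ in place of $\msf c_V$ in \eqref{eq:param}.
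\end{theorem}

The sequences are constructed in Section~\ref{sec:multi} from the mean density of the eigenvalues away from the right-most cut.

\section{About our approach}

\subsection{Issues to be overcome}
In the lower tail both statistics are tiny, so a perturbation of the Fredholm determinant loses too much. We work instead under the measure deformed by the Fermi factors, and we move it along a path of matrix models that ends at the Airy process. The path has two kinds of steps.

The first kind changes the potential at fixed $n$. If the Fermi factor is transported together with the equilibrium measure, the loop equations cancel all first order terms. What remains is a quadratic form in smooth linear statistics, which we bound by the square of the force exerted by the Fermi factor. Loop equations go back to Johansson \cite{Joh} in this context. The interpolation with fixed support is from \cite{BG1}, and the use of transport maps is from \cite{Sh2,BFG}.

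The second kind changes $n$, which transport cannot do. For this we use coefficient stripping for Jacobi matrices. It identifies an ensemble with $n+1$ particles with an ensemble with $n$ particles, and for a potential with a flat bottom the new potential is again smooth. This use of stripping appears to be new.

\subsection{Limitations}
Our bounds are additive, so they are not sharp when $\msf s\to+\infty$ and both logarithms are exponentially small. We prove optimality only for $t$ in compact sets, and we compute only the first correction term.

\subsection{Organization and conventions}
Section~\ref{sec:eq} concerns the equilibrium measure and Section~\ref{sec:apriori} contains a priori bounds. The two kinds of steps are carried out in Sections~\ref{sec:loop} and~\ref{sec:strip}. The main results are proved in Section~\ref{sec:proofs}.

We write $\tau=n^{2/3}$. A quantity is \emph{negligible} if it is $\Boh(n^{-A})$ for every $A$, uniformly in the parameters. The symbol $\|f\|$ is a $C^k$ norm whose order $k$ is an absolute constant that may increase from line to line. Divided differences are written $f[x,y]=(f(x)-f(y))/(x-y)$. Throughout, $n$ is large and $\delta$ is small.

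\section{The equilibrium measure and related quantities}\label{sec:eq}

In Sections~\ref{sec:eq}--\ref{sec:strip} the support is normalized to $[-1,1]$. We fix a small $\epsilon>0$ and confine the particles to $I=[-1-2\epsilon,1+2\epsilon]$. Let $I_0=[-1-\epsilon,1+\epsilon]$, and let $\chi$ be a smooth cutoff that equals $1$ on $I_0$ and is supported in the interior of $I$. On $C^\infty(I)$ define
$$
\langle f\rangle=\frac1\pi\int_{-1}^1\frac{f(y)\dd y}{\sqrt{1-y^2}},\quad
\cT f(x)=\langle f[x,\cdot]\rangle,\quad
\cS g(x)=xg(x)-\frac1\pi\int_{-1}^1g[x,y]\sqrt{1-y^2}\dd y.
$$
Equivalently,
\begin{equation}\label{eq:Spv}
\cS g(x)=\frac1\pi\,{\rm p.v.}\!\int_{-1}^1\frac{g(y)\sqrt{1-y^2}}{x-y}\dd y+\operatorname{sgn}(x)\,g(x)\sqrt{(x^2-1)_+}.
\end{equation}
The operator $\cT$ sends the $j$-th Chebyshev polynomial of the first kind to the $(j-1)$-th of the second kind, and $\cS$ sends it back. By density,
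\begin{equation}\label{eq:ST}
\cT\cS g=g,\quad \cS\cT f=f-\langle f\rangle,\quad \langle\cS g\rangle=0,\quad \langle x\,\cS g\rangle=\frac1\pi\int_{-1}^1g\sqrt{1-y^2}\dd y.
\end{equation}
For $f=(z-x)^{-1}$ one has $\cT f=f/\sqrt{z^2-1}$. A direct check on these functions, whose span is dense, gives
\begin{equation}\label{eq:Tder}
(x^2-1)(\cT f)'+x\,\cT f=(x^2-1)\cT(f')+x\langle f'\rangle+\langle xf'\rangle.
\end{equation}

Given constants $c_0,C_0,C_1,\ldots>0$, let $\cV$ be the class of $V\in C^\infty(I)$ with
\begin{equation}\label{eq:class}
\langle V'\rangle=0,\qquad\langle xV'\rangle=2,\qquad h:=\cT V'\ge c_0\ \text{ on }I,\qquad\|V'\|_{C^k(I)}\le C_k\ \text{ for all }k.
\end{equation}
This class is convex, and all estimates below are uniform over it. For $V\in\cV$ we have $V'=\cS h$. By \eqref{eq:Spv}, the equilibrium measure is $\dd\mu=\frac1{2\pi}h\sqrt{1-x^2}\dd x$ on $[-1,1]$, and $\Veff\ge c(|x|-1)_+^{3/2}$ on $I$. Conversely, a one-cut regular potential with support $[-1,1]$ belongs to such a class when $\epsilon$ is small.

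The definition of $\cS$ gives $\cS(hv)=V'v-2\int v[\cdot,y]\dd\mu(y)$. Hence the vector field $v_f=\chi\,\cT f/h$ satisfies
\begin{equation}\label{eq:master}
V'v_f-2\int v_f[\cdot,y]\dd\mu(y)=f-\langle f\rangle\qquad\text{on }I_0.
\end{equation}

The edge coordinate $\psi=\psi_V$ is defined for $x\ge1/2$ by
\begin{equation}\label{eq:psi}
\frac23\operatorname{sgn}(\psi)|\psi|^{3/2}=\frac12\int_1^xh(y)\sqrt{|y^2-1|}\dd y.
\end{equation}
It is smooth, with $\psi'\ge c$ and $\psi(1)=0$. We extend it to $I$ with these properties and smoothly in $V$. The choice of extension plays no role.

\begin{lemma}\label{lem:flow}
If $V_\theta=V_0+\theta f\in\cV$ for $\theta\in[0,1]$, then $v_f(\pm1)=0$ and $\partial_\theta\psi=v_f\psi'$ on $[1/2,1+\epsilon]$.
\end{lemma}

\begin{proof}
Here $\langle f'\rangle=\langle xf'\rangle=0$. So \eqref{eq:Tder} gives $\cT f(\pm1)=0$ and $(\sqrt{|x^2-1|}\,\cT f)'=\sqrt{|x^2-1|}\,\cT(f')$. Differentiating \eqref{eq:psi} in $\theta$ and in $x$, we get $|\psi|^{1/2}\partial_\theta\psi=\frac12\sqrt{|x^2-1|}\,\cT f$ and $|\psi|^{1/2}\psi'=\frac12\sqrt{|x^2-1|}\,h$.
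\end{proof}

\section{Bounds on the deformed ensemble}\label{sec:apriori}

For $0\le\sigma\le1$, let $\E^\sigma$ denote expectation in the ensemble with weight $\sigma\ee^{-nV}$, so that $\E=\E^1$. With $p_j$ the orthonormal polynomials of this weight, put
$$
k(x,y)=\ee^{-n(V(x)+V(y))/2}\sum_{j<n}p_j(x)p_j(y),\qquad k(x)=k(x,x).
$$
The correlation functions are $\det(k(x_i,x_j))\prod_i\sigma(x_i)$. Also, $k(x)$ is the supremum of $|p(x)|^2\ee^{-nV(x)}$ over polynomials with
\begin{equation}\label{eq:unit}
\deg p<n,\qquad\int|p|^2\sigma\ee^{-nV}\dd x=1.
\end{equation}
We write $\Lambda(f)=\sum_jf(\lambda_j)$ and $M=\Lambda-n\mu$.

\subsection{General weights}
The first lemma is classical; see \cite{PS,BD}.

\begin{lemma}\label{lem:general}
Let the weight be supported in a fixed bounded interval.
\begin{enumerate}
\item[(i)] For all real $\theta$, $\ \log\E^\sigma\ee^{\theta(\Lambda(f)-\E^\sigma\Lambda(f))}\le C\theta^2\operatorname{Lip}(f)^2$.
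\item[(ii)] If $f$ is nondecreasing and $\varrho\ge0$ is nonincreasing, then $\E^{\varrho\sigma}\Lambda(f)\le\E^\sigma\Lambda(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every weight,
$$
\operatorname{Cov}(\Lambda(f),\Lambda(g))=\frac12\iint(f(x)-f(y))(g(x)-g(y))\,k(x,y)^2\sigma(x)\sigma(y)\dd x\dd y.
$$
By the Christoffel--Darboux formula, the variance is at most $a_n^2\operatorname{Lip}(f)^2$. The recurrence coefficient $a_n$ is at most the length of the interval. Applying this to the weights $\ee^{\theta f}\sigma\ee^{-nV}$ gives (i). The covariance of two nondecreasing functions is nonnegative. So (ii) follows by differentiating along $\varrho^\theta\sigma$ when $\varrho>0$, and by approximation in general.
\end{proof}

\begin{lemma}\label{lem:out}
Let $V\in\cV$, or let $V$ satisfy Assumptions~\ref{ass}(i) with particles on $\R$. Let $[\alpha,\beta]$ be the convex hull of $\supp\mu_V$, and let $d>0$ be small. If $\sigma\ge1/2$ on $[\alpha-2\sqrt d,\beta-d]$, then
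$$
k(x)\le C_d\,n^2\exp\bigl(Cnd^{1/4}-n\Veff(x)\bigr).
$$
\end{lemma}

\begin{proof}
Let $p$ satisfy \eqref{eq:unit}, let $x\in\supp\mu_V$, and put $J=[x-d-\sqrt d,x-d]$. Expanding $p$ in the Legendre polynomials of $J$ gives $|p(x)|^2\le n^2d^{-1/2}\ee^{Cnd^{1/4}}\int_J|p|^2$. On $J$ we have $V=V(x)+\Boh(\sqrt d)$, so the claim holds on the support. It extends to all $x$ by the weighted Bernstein--Walsh inequality $|p(x)|^2\ee^{-nV(x)}\le\ee^{-n\Veff(x)}\sup_{\supp\mu_V}|p|^2\ee^{-nV}$ \cite[Theorem~III.2.1]{ST}.
\end{proof}

We fix $d$ so small that $k\le\ee^{-cn}$ on $I\setminus I_0$. Every symbol $\sigma$ used below satisfies the hypothesis of Lemma~\ref{lem:out}, because $\delta$ is small. Near the edge we need a finer bound, in the variable $\xi=\tau(x-1)$.

\begin{lemma}\label{lem:nik}
Let $V\in\cV$ and $0\le\ell_0\le\tau/2$. Suppose $\sigma\ge1/2$ on $J=[-1,x_0]$, where $x_0=1-\ell_0/\tau$. For $0\le x\le1+\epsilon$ and $0<\rho\le1$,
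\begin{equation}\label{eq:N1}
k(x)+\frac\rho\tau|k'(x)|\le\frac{C\tau}\rho\exp\Bigl(C\rho\sqrt{1+\xi_-}+C\ell_0\sqrt{\rho+|\xi+\ell_0|}\Bigr).
\end{equation}
For $\xi\ge1$,
\begin{equation}\label{eq:N2}
k(x)\le C\tau\exp\bigl(C\ell_0^{3/2}-c\,\xi^{3/2}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $g(z)=\int\log|z-y|\dd\mu(y)$, and add a constant to $V$ so that $\Veff=V-2g$. The Green function of $\overline\C\setminus J$ is
$$
G(z,y)=\log\Bigl|\frac{\omega(z)+\omega(y)}{\omega(z)-\omega(y)}\Bigr|,\qquad\omega(z)=\sqrt{\frac{z-x_0}{z+1}},\qquad y>x_0.
$$
Put $\Gamma(z)=n\int_{x_0}^1G(z,y)\dd\mu(y)$ and $\kappa=\sqrt{\ell_0/\tau}$. On $[x_0,1]$ the density of $\mu$ is at most $C\kappa$. Substituting $u=\omega(y)$, we get for $\re z\ge-1/2$
\begin{equation}\label{eq:green}
\Gamma(z)\le Cn\kappa\int_0^\kappa u\log\Bigl|\frac{|\omega(z)|+u}{|\omega(z)|-u}\Bigr|\dd u\le C\ell_0\min\bigl\{\sqrt{\tau|z-x_0|},\sqrt{\ell_0}\bigr\}.
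\end{equation}

The function $ng+\Gamma$ is harmonic off $J$, equals $nV/2$ on $J$, and is $n\log|z|+\Boh(1)$ at infinity. So for $p$ as in \eqref{eq:unit}, $|p|\ee^{-ng-\Gamma}$ is the modulus of a bounded analytic function on $\overline\C\setminus J$ that vanishes at infinity. The boundary values of this function have $L^2(J)$ norm at most $\sqrt2$. Cauchy's formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:hardy}
|p(z)|^2\le C\operatorname{dist}(z,J)^{-1}\ee^{2ng(z)+2\Gamma(z)}.
\end{equation}
For real $z=x$, this proves \eqref{eq:N2}.

Since $\partial_yg(u+\mathrm iy)$ is $\pi$ times the Poisson integral of $\mu$, it is at most $C(\sqrt{(1-u)_+}+\sqrt y)$ for $y>0$. On the circle $|z-x|=\rho/\tau$ we therefore have
$$
2ng(z)\le nV(\re z)+C\rho\sqrt{1+\xi_-},\qquad nV(\re z)=nV(x)+nV'(x)\re(z-x)+\Boh(1).
$$
Let $\tilde p(z)=p(z)\ee^{-n(V(x)+V'(x)(z-x))/2}$. By \eqref{eq:green} and \eqref{eq:hardy}, on this circle $|\tilde p(z)|^2$ is at most $C/|\im z|$ times the exponential in \eqref{eq:N1}. As $|\im z|^{-1/2}$ is integrable there, Cauchy's formula bounds $\tilde p(x)$ and $\tilde p'(x)$. These are the value and the derivative of $p\,\ee^{-nV/2}$ at $x$. Taking suprema over $p$, and using $|k'|\le2\sup|\tilde p(x)|\sup|\tilde p'(x)|$, we obtain \eqref{eq:N1}.
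\end{proof}

Take $\sigma=1$, $\ell_0=0$ and $\rho=(1+\xi_-)^{-1/2}$, integrate, and apply Lemma~\ref{lem:general}(ii). For every nonincreasing $\sigma$ and $y\ge0$ this gives
\begin{equation}\label{eq:count}
\E^\sigma\#\{j:\xi_j\ge-y\}\le C(1+y)^{3/2},\qquad\xi_j=\tau(\lambda_j-1).
\end{equation}

\subsection{Admissible symbols}
Fix $K\ge1$. We call $\eta\in C^2(\R)$ \emph{admissible} if $\eta(0)=0$, $K^{-1}\le\eta'\le K$ and $|\eta''|\le K$. Set
$$
\varsigma(\zeta)=\frac1{1+\ee^{t(r+\eta(\zeta))}},\qquad\sigma(x)=\ee^{-U(x)}=\varsigma(\tau\psi(x)),
$$
$$
\cL^\eta_{n,V}=\ee^{-F^\eta_{n,V}}=\E\prod_j\sigma(\lambda_j),\qquad\cL^\eta=\ee^{-F^\eta}=\E\prod_j\varsigma(\fa_j).
$$
We drop the superscript when $\eta(\zeta)=\zeta$. We assume
\begin{equation}\label{eq:regime}
\ell\le\delta\tau,\qquad t\tau\ge(\log n)^{3/2},
\end{equation}
and we put
$$
\sP=\min\{\ell^2,\,t\ell^{3/2}\}.
$$
Since $t\ell\ge1$, we have $\sP\ge\ell^{1/2}\ge1$.

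The function $\tilde\eta(\xi)=\eta(\tau\psi(1+\xi/\tau))$ extends to an admissible function, with a larger $K$. Let $\xi_*\ge-C\ell$ be the zero of $r+\tilde\eta$. Then
\begin{equation}\label{eq:symb}
0\le U'\le C\tau t,\qquad|\sigma''|\le C\tau(1+t)|\sigma'|,\qquad\sigma(1-\sigma)\le\ee^{-ct|\xi-\xi_*|}.
\end{equation}
Choose $K_1$ so that, for $\xi\le-K_1\ell$, we have $\sigma\ge1/2$, $U\le\ee^{-ct|\xi|}$ and $U'\le C\tau t\,\ee^{-ct|\xi|}$. In particular, $U$, $U'$ and $U''$ are negligible for $x\le1/2$. Summing \eqref{eq:count} over dyadic intervals, we obtain
\begin{equation}\label{eq:left}
\E^{\tilde\sigma}\Lambda\bigl(|\xi|^jU'\,\mathbf 1_{\xi\le-K_1\ell}\bigr)\le C\tau\ell^{j+1/2},\qquad j=0,2,
\end{equation}
for every nonincreasing $\tilde\sigma$.

When $t\ge\ell^2$, we use \eqref{eq:N1} with $\ell_0=(\xi_*)_-$ and $\rho=\ell^{-2}$. It gives
\begin{equation}\label{eq:steep}
k+\frac{|k'|}{\tau\ell^2}\le C\tau\ell^2\,\ee^{C\sqrt{t|\xi-\xi_*|}}\qquad\text{on }[0,1+\epsilon].
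\end{equation}
Now $\partial_tF^\eta_{n,V}=\int(r+\tilde\eta)\,\sigma(1-\sigma)\,k\dd x$. By \eqref{eq:symb} and \eqref{eq:steep}, the interval $[0,1+\epsilon]$ contributes $\Boh(\ell^2/t^2)$. The region $x<0$ contributes at most $Cn\tau\ee^{-ct\tau}$, and $k\le1$ for $x>1+\epsilon$. Thus
\begin{equation}\label{eq:dt}
|\partial_tF^\eta_{n,V}|\le C\ell^2/t^2\qquad\text{for }t\ge\ell^2.
\end{equation}
This will reduce everything to $t\le n^2$, which we assume in Sections~\ref{sec:loop} and~\ref{sec:add}.

\section{Loop equations and change of potential}\label{sec:loop}

\subsection{The loop equation}
For smooth $f$, put
$$
\cA_f=\iint v_f[x,y]\dd M(x)\dd M(y),\qquad Y_f=\Lambda(v_fU'),\qquad\partial_f=\sum_jv_f(\lambda_j)\frac\partial{\partial\lambda_j}.
$$
Integrate $\partial_f\Phi$ by parts, substitute $\Lambda=n\mu+M$, and use \eqref{eq:master}. For $\Phi\in C^1(I^n)$ bounded by a power of $n$, we obtain
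\begin{equation}\label{eq:loop}
\E^\sigma\bigl[\Phi\,(nM(f)-\cA_f+Y_f)\bigr]=\E^\sigma[\partial_f\Phi]+\text{negligible}\cdot\|f\|.
\end{equation}
The error comes from particles outside $I_0$. Introduce the force measure
$$
\dd\nu=\tau^{-1}k\,|\!\dd\sigma|,\qquad\text{so that}\qquad\E^\sigma Y_f=\tau\int v_f\dd\nu.
$$
In this form, \eqref{eq:loop} with $\Phi=1$ also holds when $\sigma$ has a jump.

Expanding in Fourier series, a bound $C\|f\|\|g\|$ for a bilinear form in $(f,g)$ gives a bound $C\|H\|$ for its extension to smooth functions $H(x,y)$. We use this repeatedly. With Lemma~\ref{lem:general}(i), it shows that if $|\E^\sigma M(f)|\le m\|f\|$ for all $f$, then
\begin{equation}\label{eq:mom}
\|M(f)\|_{L^p}\le C_p(1+m)\|f\|,\qquad\Bigl\|\iint H\dd M\dd M\Bigr\|_{L^p}\le C_p(1+m)^2\|H\|.
\end{equation}

\begin{lemma}\label{lem:mean}
In the undeformed ensemble, $|\E M(f)|\le C\|f\|/n$.
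\end{lemma}

\begin{proof}
We start with a standard energy estimate; compare \cite{MMS}. Let $\mathcal H=-\sum_{i\ne j}\log|\lambda_i-\lambda_j|+n\Lambda(V)$, and let $\mathcal E$ be the minimal weighted energy. The Gibbs variational principle, tested on $\mu^{\otimes n}$, gives $\E\mathcal H\le n^2\mathcal E+Cn$.

Spread each particle uniformly over a circle of radius $1/n$. The potential of $\mu$ is Lipschitz and $\Veff\ge0$. So the logarithmic energy of the smeared version of $M$ is at most $\mathcal H-n^2\mathcal E+Cn\log n$. This energy is a multiple of the squared $\dot H^{-1}(\R^2)$ norm, whence $|\E M(f)|\le C\sqrt{n\log n}\,\|f\|$.

By \eqref{eq:loop} and \eqref{eq:mom}, a bound $m\|f\|$ improves to $C(1+m)^2\|f\|/n$. Three iterations give the claim.
\end{proof}

\begin{prop}\label{prop:force}
We have
$$
\nu(I)\le C\sP,\qquad\int\xi^2\dd\nu\le C\ell^2\sP,\qquad|\E^\sigma M(f)|\le C\sP\tau^{-1/2}\|f\|.
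$$
\end{prop}

\begin{proof}
For a nonincreasing symbol, set $\msf m=\E\Lambda(x)-\E^\sigma\Lambda(x)\ge0$. Apply Lemma~\ref{lem:general}(ii) to $\operatorname{Lip}(f)x\pm f$. With Lemma~\ref{lem:mean}, this gives $|\E^\sigma M(f)|\le C(\msf m+1/n)\|f\|$. Then \eqref{eq:loop} with $f=x$ and $\Phi=1$ yields
\begin{equation}\label{eq:W}
\Bigl|n\msf m-\tau\int\frac\chi h\dd\nu\Bigr|\le C(1+\msf m^2).
\end{equation}

Consider the following path of symbols. First take $\mathbf 1_{\xi\le y}$, with $y$ decreasing from $2\epsilon\tau$ to $-K_1\ell$. Then take $\sigma^\theta\mathbf 1_{\xi\le-K_1\ell}$, with $\theta$ increasing from $0$ to $1$. Along the path, the force measure has mass at most $C\ell^2$. For the atom at the jump this is \eqref{eq:N1} with $\ell_0=y_-$ and $\rho=\ell^{-2}$, or Lemma~\ref{lem:out} if the jump is outside $I_0$. For the rest it is \eqref{eq:left}.

So $n\msf m\le C\tau\ell^2+C\msf m^2$ along the path. Now $\msf m$ is continuous and starts at $0$, and $\tau\ell^2\le\delta^2n^2$. Hence $\msf m\le C\tau\ell^2/n$ at the end of the path. By Lemma~\ref{lem:general}(ii), the same bound holds for $\sigma$ itself.

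In particular $\msf m\le C\delta^2n$, so the term $\msf m^2$ in \eqref{eq:W} can be absorbed. As $\nu(I\setminus I_0)$ is negligible, we get $\nu(I)\le C\ell^2$ and $n\msf m\le C\tau\nu(I)+C$. On the other hand, $\tau\nu(I)=\E^\sigma\Lambda(U')\le C\tau t\ell^{3/2}$ by \eqref{eq:count}, \eqref{eq:symb} and \eqref{eq:left}. This proves the first and third claims.

For the second claim, split the integral at $\xi=-K_1\ell$ and at $\xi=C\ell$ with $C$ large. Use \eqref{eq:left} on the left and the first claim in the middle. On the right use \eqref{eq:N2} and $\int|\!\dd\sigma|\le1$.
\end{proof}

\subsection{Second moments}
For $v,w\in C^1(I)$, define
$$
\cR(v,w)=\E^\sigma\bigl[\Lambda(vU')\Lambda(wU')-\Lambda(v(wU')')\bigr].
$$
Separating the diagonal terms gives
\begin{equation}\label{eq:R}
\cR(v,w)=\iint(v\sigma')(x)\,(w\sigma')(y)\bigl(k(x)k(y)-k(x,y)^2\bigr)\dd x\dd y+\int v\,(w\sigma')'\,k\dd x.
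\end{equation}
The field $w_*=1/(\psi'\,\eta'(\tau\psi))$ satisfies $w_*U'=\tau\partial_rU$. Therefore
\begin{equation}\label{eq:Rstar}
\cR(w_*,w_*)=\tau^2\,\partial_r^2\cL^\eta_{n,V}/\cL^\eta_{n,V}.
\end{equation}

\begin{prop}\label{prop:second}
We have $|\cR(v,w)|\le C\tau^2\sP^2\|v\|_{C^1}\|w\|_{C^1}$, and
$$
\bigl|(\E^\sigma-\E)[M(f)M(g)]\bigr|\le C\sP^2\tau^{-1}\|f\|\|g\|.
$$
\end{prop}

\begin{proof}
Normalize all norms to $1$. The double integral in \eqref{eq:R} is at most $\tau^2\nu(I)^2$ in modulus. If $t\le\ell^2$, then $t\le\sP$, and by \eqref{eq:symb} the single integral is at most $C\tau^2(1+t)\nu(I)\le C\tau^2\sP^2$.

If $t\ge\ell^2$, then $\sP=\ell^2$, and we integrate by parts on $[0,1+\epsilon]$. The boundary terms and the rest of $I$ are negligible. By \eqref{eq:symb} and \eqref{eq:steep}, what remains is at most $C\int_0^{1+\epsilon}|\sigma'|(k+|k'|)\dd x\le C\tau^2\ell^4$. This proves the first claim.

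Let $X_f=nM(f)-\cA_f$. Apply \eqref{eq:loop} for $g$ with $\Phi=X_f$, and for $f$ with $\Phi=Y_g$, and subtract. Up to a negligible error,
\begin{equation}\label{eq:XX}
\E^\sigma[X_fX_g]=\E^\sigma[\partial_gX_f]+\cR(v_f,v_g),
\end{equation}
where
$$
\partial_gX_f=n\Lambda(v_gf')-2\iint v_g(x)\,\partial_x\bigl(v_f[x,y]\bigr)\dd\Lambda(x)\dd M(y).
$$
Substitute $\Lambda=n\mu+M$ and use \eqref{eq:mom} with $m=C\sP\tau^{-1/2}\le n$. This gives
\begin{equation}\label{eq:MM}
\E^\sigma[M(f)M(g)]=\int v_gf'\dd\mu+n^{-2}\cR(v_f,v_g)+\Boh\bigl((1+m)^3/n\bigr).
\end{equation}
The same formula holds for $\sigma=1$, with $\cR=0$. Finally, $n^2=\tau^3$ and $(1+m)^3/n\le C(1/n+m^2)\le C\sP^2/\tau$.
\end{proof}

\subsection{Changing the potential}

\begin{prop}\label{prop:change}
Let $V_\theta=V_0+\theta f\in\cV$ for $\theta\in[0,1]$. Then
\begin{equation}\label{eq:dtheta}
\partial_\theta F^\eta_{n,V_\theta}=(\E^\sigma-\E)\cA_f+\text{\rm negligible}\cdot\|f\|,
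\end{equation}
and $|F^\eta_{n,V_1}-F^\eta_{n,V_0}|\le C\|f\|\sP^2/\tau$.
\end{prop}

\begin{proof}
We have $\partial_\theta F^\eta_{n,V_\theta}=\E^\sigma[nM(f)+\Lambda(\partial_\theta U)]-\E[nM(f)]$. By Lemma~\ref{lem:flow}, $\partial_\theta U=v_fU'$ on $[1/2,1+\epsilon]$, and the rest of $I$ contributes negligibly. Now \eqref{eq:dtheta} follows from \eqref{eq:loop} with $\Phi=1$, applied in both ensembles. The bound follows from Proposition~\ref{prop:second}.
\end{proof}

\section{Change of the number of particles}\label{sec:strip}

\subsection{Adding one particle}\label{sec:add}
Let $b(x)=\exp(-1/(1-16x^2))$ for $|x|<1/4$, and $b(x)=0$ otherwise. Fix an even, smooth, convex function $V^\flat$ that vanishes on $[-1/4,1/4]$ and has $\langle x(V^\flat)'\rangle=2$. By convexity, $\cT(V^\flat)'>0$ on $I$. Put
$$
\varepsilon_n=\ee^{-(\log n)^2},\qquad g_n=-\log(b+\varepsilon_n),\qquad\alpha_n=n-\tfrac12\langle xg_n'\rangle,\qquad nV_n=\alpha_nV^\flat+g_n.
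$$
Then $V_n$ satisfies the two moment conditions in \eqref{eq:class}, and
\begin{equation}\label{eq:flat}
\ee^{-nV_n}=b+\varepsilon_n\ee^{-\alpha_nV^\flat}.
\end{equation}
Since $|b^{(j)}|\le C_j\,b\,|\log b|^{2j}$, the ratio $|b^{(j)}|/(b+\varepsilon_n)$ is at most $C_j(\log n)^{4j}$. So every $C^k$ norm of $g_n$ and of $n(g_{n+1}-g_n)$ is bounded by a power of $\log n$. It follows that $V_n\to V^\flat$ in $C^\infty(I)$ and that $\|(n+1)V_{n+1}-nV_n\|\le C$.

For a weight $w$, let $G_w(z)=\int w(y)(z-y)^{-1}\dd y$, with boundary value $G_{w,+}$ from above. The function $G_b$ has no zeros off $[-1/4,1/4]$. Its boundary value is smooth and has no zeros on $\R$, because its imaginary part is nonzero where $b>0$ and its real part is nonzero elsewhere. Define
$$
nV_n^*=(n+1)V_{n+1}+\log|G_{b,+}|^2,\qquad\text{so that}\qquad\|V_n^*-V_n\|\le C/n.
$$

\begin{prop}\label{prop:strip}
After enlarging $\cV$, we have $V_n,V_n^*\in\cV$ for large $n$. Moreover,
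\begin{equation}\label{eq:samepsi}
n^{2/3}\psi_{V_n^*}=(n+1)^{2/3}\psi_{V_{n+1}}\qquad\text{for }x\ge1/2,
\end{equation}
and $F^\eta_{n+1,V_{n+1}}-F^\eta_{n,V_n^*}$ is negligible.
\end{prop}

\begin{proof}
The function $G_b'/G_b$ is analytic off $[-1/4,1/4]$, has smooth boundary values, and behaves like $-1/z$ at infinity. So it equals $G_\kappa$ for a smooth real function $\kappa$ supported in $[-1/4,1/4]$, with $\int\kappa=-1$. By \eqref{eq:Spv}, the derivative of $\log|G_{b,+}|^2$ is $\cS h_b$, where $h_b=2\pi\kappa/\sqrt{1-x^2}$. Then \eqref{eq:ST} shows that $V_n^*$ satisfies the moment conditions, and that
$$
n\,\cT(V_n^*)'=(n+1)\,\cT V_{n+1}'+h_b.
$$
This proves the first claim and \eqref{eq:samepsi}.

Let $H_n[w]$ be the $n\times n$ Hankel determinant of a weight $w$, that is, the product of the squared norms of its first $n$ monic orthogonal polynomials. Let $m_0=\int w$, and let $a_j$ and $b_j$ be the recurrence coefficients. The stripping relation \cite[Section~3.2]{Simon} reads
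$$
\frac{m_0}{G_w(z)}=z-b_0-a_1^2\,G^{(1)}(z).
$$
Here $G^{(1)}$ is the transform of the probability measure whose Jacobi matrix is that of $w$ with the first row and column removed. Suppose $G_{w,+}$ is continuous and has no zeros. Taking imaginary parts shows that $m_0a_1^2$ times this measure has density $m_0^2w/|G_{w,+}|^2$. The squared norms for this density are $m_0a_1^2\cdots a_{j+1}^2$, which are those of $w$ shifted by one index. Therefore
\begin{equation}\label{eq:hankel}
H_{n+1}[w]=m_0^{2n+1}\,H_n\bigl[w/|G_{w,+}|^2\bigr].
\end{equation}

We apply this to $w=\chi\,\ee^{-(n+1)V_{n+1}}$ and to $w=\chi\sigma\,\ee^{-(n+1)V_{n+1}}$, where $\sigma$ is the symbol of the model $(n+1,V_{n+1})$. In both cases $w-b$ is compactly supported, and it is negligible in $C^1$ by \eqref{eq:flat} and $t\le n^2$. So, up to factors $1+{}$negligible, we may replace $m_0$ by $\int b$ and $G_{w,+}$ by $G_{b,+}$ in \eqref{eq:hankel}. By Lemma~\ref{lem:out}, removing $\chi$ has a negligible effect on both sides.

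Divide the two resulting identities. The left-hand side becomes $\cL^\eta_{n+1,V_{n+1}}$. By \eqref{eq:samepsi}, and since both symbols are $1-{}$negligible for $x\le1/2$, the right-hand side becomes $\cL^\eta_{n,V_n^*}$ up to a factor $1+{}$negligible.
\end{proof}

\subsection{Comparison with the Airy process}

\begin{theorem}\label{thm:comp}
For $V\in\cV$, admissible $\eta$, and $r,t$ satisfying \eqref{eq:regime},
$$
|F^\eta_{n,V}-F^\eta|\le C\,\sP^2\,n^{-2/3}.
$$
\end{theorem}

\begin{proof}
Suppose first that $t\le n^2$. Keep $r$, $t$ and $\eta$ fixed. The conditions \eqref{eq:regime} remain true for any number $N\ge n$ of particles. Follow the path
\begin{equation}\label{eq:path}
(n,V)\to(n,V_n)\to(n,V_n^*)\Rightarrow(n+1,V_{n+1})\to(n+1,V_{n+1}^*)\Rightarrow\cdots,
\end{equation}
where $\to$ is a linear interpolation and $\Rightarrow$ is the step of Proposition~\ref{prop:strip}. By Propositions~\ref{prop:change} and~\ref{prop:strip}, the total change of $F$ is at most
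$$
C\sP^2\Bigl(n^{-2/3}+\sum_{N\ge n}N^{-5/3}\Bigr)\le C\sP^2n^{-2/3}.
$$

It remains to identify the limit. By Proposition~\ref{prop:change}, $F^\eta_{N,V_N}-F^\eta_{N,2x^2}\to0$. For the GUE potential $2x^2$ we have $\psi'(1)=2$, and the points $N^{2/3}\psi(\lambda_j)$ converge in law to the Airy process on every half-line $[-R,\infty)$ \cite{TW,AGZ}. By \eqref{eq:count}, the points below $-R$ contribute to $\E\Lambda(U)$ an amount that tends to $0$ as $R\to\infty$, uniformly in $N$. Hence $F^\eta_{N,2x^2}\to F^\eta$.

If $t>n^2$, then \eqref{eq:dt} shows that replacing $t$ by $n^2$ changes $F^\eta_{N,V}$ by $\Boh(\ell^2n^{-2})$, for every $N\ge n$. Letting $N\to\infty$, the same holds for $F^\eta$.
\end{proof}

\begin{lemma}\label{lem:airy}
For all $r\in\R$ and $t>0$,
$$
|\partial_rF|\le C\sP,\qquad|\partial_r^2F|\le C\sP^2,\qquad F\le C\ell^3.
$$
If $\eta$ is admissible and $|\eta(\zeta)-\zeta|\le A_1|\zeta|+A_2\zeta^2$, then $|F^\eta-F|\le C\sP(A_1\ell+A_2\ell^2)$.
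\end{lemma}

\begin{proof}
For the GUE, the first two bounds follow from Propositions~\ref{prop:force} and~\ref{prop:second} and from \eqref{eq:Rstar}. Along the segment from $\zeta$ to $\eta(\zeta)$, the derivative of the GUE free energy is at most $C\int(A_1|\xi|+A_2\xi^2)\dd\nu$, so the last bound follows from Proposition~\ref{prop:force}. In integrated form, these three bounds pass to the limit $n\to\infty$.

Finally, $F(r,t)\le F(0,t)+Cr_+\ell^2$ and $F(0,t)\le C(1+t^{-3/2})$. The latter is Jensen's inequality for $t\le1$. For $t\ge1$ it holds because $F(0,t)$ is continuous and tends to $-\log F_{\rm GUE}(0)$.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:pfmain}
The change of variable $x\mapsto1+2x/a$ maps $[-a,0]$ to $[-1,1]$. In the original variable, \eqref{eq:psi} gives $\psi(x)=\msf c_Vx(1+\msf d_Vx+\cdots)$. Put $q=-\msf c_VQ_0$. Then
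$$
-\msf s-n^{2/3}Q=t(r+\tau q),\qquad q\circ\psi^{-1}(y)=y+\msf Ay^2+o(y^2).
$$
For small $\epsilon$, choose $\tilde q\in C^2(\R)$ that equals $q\circ\psi^{-1}$ on $\psi([1-2\epsilon,1+2\epsilon])$ and satisfies $1/2\le\tilde q\,'\le2$ and $|\tilde q\,''|\le C$. The function $\eta_n(\zeta)=\tau\tilde q(\zeta/\tau)$ is admissible, and $|\eta_n(\zeta)-\zeta|\le C\zeta^2/\tau$.

By Lemma~\ref{lem:out}, confining the particles to $I$ changes $\log\msf L_n^Q$ by $\Boh(\ee^{-cn})$. On $I$, the original symbol and the symbol of $\eta_n$ agree for $x\ge1-2\epsilon$, and both are $1-{}$negligible elsewhere. So
\begin{equation}\label{eq:reduce}
-\log\msf L_n^Q(\msf s)=F^{\eta_n}_{n,V}+\text{negligible}.
\end{equation}
Theorem~\ref{thm:comp} and Lemma~\ref{lem:airy} bound the left-hand side of \eqref{eq:main} by $C(\sP^2+\ell^2\sP)/\tau\le2C\ell^2\sP/\tau$. \qed

\subsection{Proof of Theorem~\ref{thm:corr}}
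We prove the expansion here, and the last assertion in Section~\ref{sec:pftail}. Now $\ell$, $t$ and $\sP$ are bounded, and we may take $\tilde q\in C^3$ with bounded third derivative. Fix $\eta=\eta_n$. Consider a model on the path \eqref{eq:path}, with $N\ge n$ particles, and write $\tau_N=N^{2/3}$. Expand its edge coordinate as $\psi(x)=\psi_1(x-1)(1+\psi_2(x-1)+\cdots)$, and set
$$
B=\frac{1+2\psi_2}{8\psi_1\tau_N}.
$$
At the start of the path $B=\msf B/\tau$, and $B\to0$ at its end. By \eqref{eq:samepsi}, the steps $\Rightarrow$ do not change $B$. We claim that along each interpolation $V_\theta=V_0+\theta f$,
\begin{equation}\label{eq:heat}
\partial_\theta\cL^\eta_{N,V_\theta}=-(\partial_\theta B)\,\partial_r^2\cL^\eta_{N,V_\theta}+\Boh\bigl(\|f\|\,\tau_N^{-1}\tau^{-1}\bigr).
\end{equation}

\emph{Step 1: the error in \eqref{eq:MM}.} Take test functions of norm $1$. By Proposition~\ref{prop:force}, first moments of $M$ are $\Boh(N^{-1/3})$. Also $\E^\sigma Y_f^2\le\tau_N^2(\int|v_f|\dd\nu)^2+\E^\sigma\Lambda(v_f^2U'^2)\le C\tau_N^2$. So \eqref{eq:loop} with $\Phi=M(g_1)M(g_2)$ shows that third moments of $M$ are $\Boh(N^{-1/3})$ as well. In the passage from \eqref{eq:XX} to \eqref{eq:MM}, the errors are $N^{-1}$ times first or third moments, plus $\Boh(N^{-2})$. The error in \eqref{eq:MM} is therefore $\Boh(N^{-4/3})$.

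\emph{Step 2: the form $\cR$.} Let $[v]=\sup_I(|v|+|v'|/\tau_N)/(1+|\xi|)$. By \eqref{eq:R}, \eqref{eq:symb} and Proposition~\ref{prop:force}, we have $|\cR(v,w)|\le C\tau_N^2[v][w]$. Next, $[v_g-v_g(1)]\le C\|g\|/\tau_N$. Since $\eta'(0)=1$ and $|\eta''|\le C/\tau$, also $[w_*-1/\psi_1]\le C/\tau$. We combine these bounds with \eqref{eq:Rstar}, \eqref{eq:MM} and the relation $2\psi_1^3=h(1)^2$. The result is
$$
(\E^\sigma-\E)[M(g_1)M(g_2)]=\frac{\cT g_1(1)\,\cT g_2(1)}{2\psi_1\tau_N}\,\frac{\partial_r^2\cL^\eta_{N,V}}{\cL^\eta_{N,V}}+\Boh\Bigl(\frac{\|g_1\|\|g_2\|}{\tau_N\tau}\Bigr).
$$

\emph{Step 3: the coefficient.} By \eqref{eq:dtheta}, we must evaluate the bilinear form $\cT g_1(1)\,\cT g_2(1)$ on $v_f[x,y]$. For $v=(z-x)^{-1}$ we have $v[x,y]=v(x)v(y)$, and the value is $(z-1)^{-3}(z+1)^{-1}$. By density, the value for general $v$ is the divided difference
$$
v[1,1,1,-1]=\tfrac14\bigl(v''(1)-v'(1)\bigr)+\tfrac18\bigl(v(1)-v(-1)\bigr).
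$$
Write a dot for $\partial_\theta$. Lemma~\ref{lem:flow} gives $v_f(\pm1)=0$, $v_f'(1)=\dot\psi_1/\psi_1$ and $v_f''(1)=2\dot\psi_2-2\psi_2\dot\psi_1/\psi_1$. Hence $v_f[1,1,1,-1]/(2\psi_1\tau_N)=\dot B$, which proves \eqref{eq:heat}.

\emph{Step 4: integration.} Along the path, the sum of $\|f\|/\tau_N$ and the total variation of $B$ are $\Boh(1/\tau)$. Let $E$ be the supremum of $|\partial_r^2(\cL^\eta_{N,V}-\cL^\eta)|$ over the path and over $r\le r_0$. Integrating \eqref{eq:heat}, we find that every model on the path satisfies
\begin{equation}\label{eq:boot}
\cL^\eta_{N,V}=\cL^\eta-B\,\partial_r^2\cL^\eta+\Boh(E\tau^{-1}+\tau^{-2}).
\end{equation}
The functions $\cL^\eta_{N,V}$ and $\cL^\eta$ are analytic in $r$ and bounded by $1$ for $|\im r|<\pi/(2t)$. So all their $r$-derivatives are bounded. We use the Landau--Kolmogorov inequality $\|G''\|_\infty\le C\|G\|_\infty^{2/3}\|G^{(6)}\|_\infty^{1/3}$ on $(-\infty,r_0]$. With Theorem~\ref{thm:comp}, it first gives $E=\Boh(\tau^{-2/3})$. The remainder in \eqref{eq:boot} is then $\Boh(\tau^{-5/3})$. Applying the inequality to this remainder gives $E=\Boh(\tau^{-1})$. So the remainder is $\Boh(\tau^{-2})$.

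Finally, let $u(\zeta)=\log(1+\ee^{t(r+\zeta)})$. Then
$$
u(\eta_n(\zeta))-u(\zeta)=\msf A\tau^{-1}\zeta^2u'(\zeta)+\Boh\bigl(\tau^{-2}(1+\zeta^4)\min\{1,\ee^{c\zeta}\}\bigr).
$$
The sum of $(1+\fa_j^4)\min\{1,\ee^{c\fa_j}\}$ has a finite second moment. So Taylor's formula for $\ee^{-x}$ on $x\ge0$ gives $\cL^\eta=\cL-\msf A\tau^{-1}\cL\cM+\Boh(\tau^{-2})$. The product $\cL\cM$ is analytic and bounded for $|\im r|<\pi/(2t)$ and $\re r\le r_0+1$. The same inequality therefore gives $\partial_r^2\cL^\eta=\partial_r^2\cL+\Boh(\tau^{-1})$. Insert these two estimates in \eqref{eq:boot}, use \eqref{eq:reduce}, and take logarithms, noting that $\cL\ge c$. \qed

\subsection{Proof of Theorem~\ref{thm:tail}}\label{sec:pftail}
By \eqref{eq:reduce} and Theorem~\ref{thm:comp}, $-\log\msf L_n^Q=F^{\eta_n}+\Boh(r^3/\tau)$. Let $\eta^\theta=(1-\theta)\zeta+\theta\eta_n$, and let $\E^\theta$ denote the Airy process deformed by the corresponding symbol $\varsigma_\theta$. Then
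\begin{equation}\label{eq:tailint}
F^{\eta_n}-F=\int_0^1\E^\theta\sum_jt\bigl(1-\varsigma_\theta(\fa_j)\bigr)\bigl(\eta_n(\fa_j)-\fa_j\bigr)\dd\theta.
\end{equation}

Let $\mathcal N(y)=\#\{j:\fa_j\ge-y\}$, so that $\E\mathcal N(y)\sim\frac2{3\pi}y^{3/2}$. Lemma~\ref{lem:general}(ii) for the GUE and Fatou's lemma give $\E^\theta\mathcal N(y)\le\E\mathcal N(y)$ for all real $y$. In the other direction we use the following consequence of \cite[Theorem~1.4]{CG}: for each $\varepsilon>0$ and all large $y$,
$$
\PP\bigl(\mathcal N(y)\le\E\mathcal N(y)-\varepsilon y^{3/2}\bigr)\le\ee^{-y^{11/4}}.
$$
By Jensen's inequality, the deformed law has density at most $\ee^{Cr^{5/2}}$ with respect to the undeformed one. So $\E^\theta\mathcal N(xr)\sim\frac2{3\pi}(xr)^{3/2}$ for each fixed $x>0$, uniformly in $\theta$ and $t$.

Again by $\E^\theta\mathcal N\le\E\mathcal N$, the points outside $[-4r,0]$ contribute $\Boh(1/\tau)$ to \eqref{eq:tailint}. For $\fa_j=-xr$ with $0\le x\le4$, the summand multiplied by $\tau/r^2$ is bounded. It converges to $t\msf Ax^2\mathbf 1_{x<1}$, uniformly away from $x=1$. Hence
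$$
F^{\eta_n}-F=\frac{r^{7/2}}\tau\Bigl(t\msf A\int_0^1x^2\,\frac{\sqrt x}\pi\dd x+o(1)\Bigr),
$$
and the theorem follows. \qed

\medskip
The same argument gives $\cM\sim\frac{2t}{7\pi}r^{7/2}$ as $r\to\infty$, while $\partial_r^2\cL/\cL=\Boh(r^3)$ by Lemma~\ref{lem:airy}. Moreover $\partial_r^2\cL\not\equiv0$, since $\cL$ is bounded and not constant. So the coefficient in Theorem~\ref{thm:corr} is not identically zero unless $\msf A=\msf B=0$. It is real analytic in $r$, which completes the proof of that theorem.

\subsection{Proof of Theorem~\ref{thm:multi}}\label{sec:multi}
We condition on the particles away from the right-most cut. Related decouplings of the cuts appear in \cite{Sh1,BG2}.

Since $h_V(-a)>0$, we have $\Veff>0$ immediately to the left of $-a$. Choose a small closed neighborhood $J$ of $[-a,0]$ and a disjoint compact interval $J'$ to its left, such that $\Veff\ge c$ off $J\cup J'$. By Lemma~\ref{lem:out}, we may confine the particles to $J\cup J'$. On $J'$ the symbol is $1-{}$negligible, and we replace it by $1$.

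Let $\Lambda'$ be the counting measure of the particles in $J'$, and let $\lambda=\Lambda'/n$. Given $\Lambda'$, the other $n_1=n(1-\lambda(J'))$ particles form an ensemble on $J$ with potential
$$
V_\lambda(x)=\frac1{1-\lambda(J')}\Bigl(V(x)-2\int\log|x-y|\dd\lambda(y)\Bigr).
$$
Fix a contour $\gamma$ that surrounds $J$ and leaves $J'$ outside. The seminorm
$$
\|\lambda\|_*=|\lambda(J')|+\oint_\gamma\Bigl|\int\frac{\dd\lambda(y)}{z-y}\Bigr|\,|\!\dd z|
$$
controls all derivatives on $J$ of the logarithmic potential of $\lambda$.

For $\lambda_0=\mu_V|_{J'}$, the potential $V_{\lambda_0}$ is one-cut regular on $J$. The endpoints of the support solve the two moment conditions in \eqref{eq:class}, written after an affine map. The Jacobian of this system is nonsingular, because $h_V\ne0$ at both endpoints. By the implicit function theorem, for $\|\lambda-\lambda_0\|_*$ small the rescaled potentials $V_\lambda$ lie in a fixed class $\cV$. The right endpoint $\beta(\lambda)$ and the function $\Psi_\lambda=(1-\lambda(J'))^{2/3}\psi_{V_\lambda}$ depend smoothly on $\lambda$, with bounded derivatives. The mean $\bar\lambda=\E\Lambda'/n$ converges weakly to $\lambda_0$ \cite{AGZ}. We define
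$$
x_n=\beta(\bar\lambda)\to0,\qquad\msf c_n=\Psi_{\bar\lambda}'(x_n)\to\msf c_V.
$$

Let $D=\|\Lambda'-\E\Lambda'\|_*$. By Lemma~\ref{lem:general}(i) and Jensen's inequality, $\E\ee^{cD^2}\le C$. We work on the event $\Omega=\{D\le\varepsilon_1n\}$, with $\varepsilon_1$ small. There $\beta(\lambda)=x_n+X/n+\Boh(D^2/n^2)$, where $X$ is a centered linear statistic with $|X|\le CD$. In the coordinate $\zeta=\tau\Psi_\lambda=n_1^{2/3}\psi_{V_\lambda}$, the exponent of the symbol near the edge is $t(r'+\eta(\zeta))$, with $\eta$ admissible and
$$
r'=r+\frac{\msf c_nX}{\sqrt\tau}+\Boh\Bigl(\frac{D^2}{\tau^2}\Bigr),\qquad|\eta(\zeta)-\zeta|\le C\Bigl(\frac{D|\zeta|}n+\frac{\zeta^2}\tau\Bigr).
$$
Between $r$ and $r'$, the parameters $\ell$ and $\sP$ are bounded by multiples of
$$
\ell'=\ell+D/\sqrt\tau,\qquad\sP'=\sP\,(\ell'/\ell)^2\le2\sP+2D^2/\tau.
$$
In particular, \eqref{eq:regime} holds for the conditional ensemble if $\delta$ and $\varepsilon_1$ are small.

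Let $\ee^{-F_{\rm c}}$ be the conditional expectation of the product of symbols, and put $E=\ell^2\sP/\tau$. The reduction of Section~\ref{sec:pfmain}, Theorem~\ref{thm:comp} and Lemma~\ref{lem:airy} give
$$
|F_{\rm c}-F(r',t)|\le C\ell'^2\sP'/\tau\le C(E+D^4/n^2).
$$
Let $Z=F(r,t)-F_{\rm c}$. We expand $F(r',t)$ to first and to second order with Lemma~\ref{lem:airy}. Since $1/\tau\le\sP^2/\tau\le E$, we find on $\Omega$
\begin{equation}\label{eq:Z}
|Z|\le C\Bigl(E+\sqrt E\,D+\frac{D^3}n\Bigr),\qquad\Bigl|Z+\partial_rF(r,t)\,\frac{\msf c_nX}{\sqrt\tau}\Bigr|\le CE(1+D)^6.
\end{equation}

Up to a factor $1+{}$negligible, the ratio of the statistic to $\cL(r,t)$ is $\E[\ee^Z\mathbf 1_\Omega]$ plus a nonnegative term. That term is at most $\PP(\Omega^c)/\cL\le C\ee^{C\ell^3-c\varepsilon_1^2n^2}$, which is negligible for small $\delta$.

On $\Omega$ we have $D^3/n\le\varepsilon_1D^2$, and $D\le C$ with probability at least $1/2$. So the first bound in \eqref{eq:Z} gives
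$$
\ee^{-C(1+E)}\le\E[\ee^Z\mathbf 1_\Omega]\le\ee^{C(1+E)}.
$$
This proves the theorem when $E\ge1$. When $E\le1$, we use $|\ee^Z-1-Z|\le Z^2\ee^{|Z|}$, both bounds in \eqref{eq:Z}, and $\E X=0$. They give $\E[\ee^Z\mathbf 1_\Omega]=1+\Boh(E)$. This expectation is bounded below, so its logarithm is $\Boh(E)$. \qed

\end{document}
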